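\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\mco{\mathscr O}
\def\mcn{\mathscr N}
\def\mcz{\mathscr Z}
\def\mcy{\mathscr Y}
\def\mcr{\mathscr R}
\def\p{\partial}
\def\eps{\epsilon}
\def\La{\Lambda}
\def\WF{\operatorname{WF}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\loc{\mathrm{loc}}

\begin{document}
\title[Nonlinear responses at finite amplitude]{Nonlinear responses of finite amplitude from two progressing waves at an interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two conormal waves meeting at an interface of the nonlinearity of a semilinear wave equation are known to produce a conic wave in the second order term of the small amplitude expansion. We prove that the conic wave is present in the solution itself, and we find its exact Sobolev order and its leading symbol. This holds for all bounded solutions, for general nonlinearities, and for incident waves as strong as jump discontinuities. We also show that the $C^\infty$ description of the second order term is false for the solution, which may fail to be Lagrangian at every point of the cone. As an application, the jump of a quadratic coefficient is determined by a single solution.
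\end{abstract}
\maketitle

\section{Introduction}

Let $g$ be a complete Riemannian metric on $\R^3$ without conjugate points, let $\Delta_g$ be its positive Laplacian, and put $P=\p_t^2+\Delta_g$. We write $x=(t,x')$ for points of $\R^4$ and $Q$ for the causal inverse of $P$. We study real, locally bounded solutions of
\begin{equation}\label{eq}
\begin{gathered}
Pu+F_0(x,u)+a(x)F_1(x,u)=0,\\
u=v_1+v_2\quad\text{for } t<-1.
\end{gathered}
\end{equation}
Here $F_0,F_1$ are smooth, and $a\in I^{\mu_0}(N^*S_0)$ is conormal to a non-characteristic hypersurface $S_0$, the interface. The incident waves $v_j\in I^{\mu_j}(N^*S_j)$ satisfy $Pv_j=0$. When $a$ is a Heaviside function, \eqref{eq} is the general equation with a piecewise smooth nonlinearity. The three surfaces meet along a curve $\Gamma$, and $\La$ denotes the forward flow-out of the null covectors in $N^*\Gamma$.

For smooth nonlinearities it takes three waves to produce a new one. Bony \cite{Bo} and Melrose and Ritter \cite{MR} showed that the new singularities lie on the cone over the triple intersection. Examples in which they occur are due to Rauch and Reed \cite{RR} and Beals \cite{Bea}. The principal symbol of the solution on the cone was computed by S\'a Barreto and Wang \cite{SW} for polynomial nonlinearities in two space dimensions, and by S\'a Barreto \cite{SB} in general. In three space dimensions, \cite{SB} requires waves smoother than $y_+^{9/2}$, where $y$ defines the front. Interactions of small waves are the basis of the inverse results in \cite{KLU,LUW} and, more recently, \cite{CLZ}. A method using oscillatory waves which are not small is given in \cite{SS}. The coefficients are smooth in all of these works.

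The interface problem was introduced by de Hoop, Uhlmann and Wang \cite{DUW} for the equation $Pu+au^2=0$. They consider small solutions $u=\eps(v_1+v_2)+\eps^2u_2+o(\eps^2)$. Their Theorem 4.3 has three conclusions, away from the intersections of the surfaces: $\WF(u_2)$ consists at most of the transmitted waves, the reflected waves and $\La$; off the first two, $u_2\in I^\mu(\La)$ with $\mu=\mu_0+\mu_1+\mu_2+\frac12$; and $u_2$ is singular on $\La$ if the symbols do not vanish. The remainder is controlled only in $L^4$, so nothing follows about the singularities of $u$ for any fixed $\eps$.

In this work we decide which of these conclusions hold for $u$. Theorem \ref{main} shows that, microlocally away from the conormal bundles of the interface, the incident and reflected fronts, and the pairwise intersections $S_i\cap S_j$,
\[
u=-Q(b\,a\,v_1v_2)+\text{a strictly smoother term}.
\]
The function $b$ is an explicit second divided difference of $F_1$, evaluated on the solution along $\Gamma$. If $b\ne0$ and the symbols are elliptic, then on $\La$ we have $u\in H^s$ exactly for $s<-\mu-1$. There is no small parameter, and the orders may be any $\mu_j\le-\frac32$. This is the whole range of orders of bounded elliptic conormal distributions. It includes waves with jumps, which the $H^{1/2}$ well-posedness theory of \cite{DUW} excludes. The same proof gives the leading singularity in the interaction of three waves, down to jump discontinuities (Theorem \ref{three}).

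One would like to replace the smoother term by a Lagrangian distribution, as in \cite{SW,SB}, and so obtain the first two conclusions of \cite{DUW} for $u$. Theorem \ref{counter} shows that both are false, even for $Pu+au^2=0$ with a flat metric, a stationary interface and small plane waves. The conic wave grazes the interface, and its reflections can produce infinitely many further cones accumulating at $\La$. Other mechanisms for the spreading of conormal singularities appear in \cite{Holt,JS}.

We do not treat glancing incidence, unbounded waves, or more than three space dimensions. The remainder is smoother than the leading term by up to half a derivative, and we do not claim that this gain is optimal.

The proof splits each of $a,v_1,v_2$ into a part which is smooth at a small scale $\ell$ and a remainder, and takes the triple difference of the resulting exact solutions. This is a finite amplitude counterpart of the multiple linearization of \cite{KLU}. The triple difference is estimated pointwise, using the positivity of the leading part of $Q$. The other terms contain at most two singular factors. We treat them by the commutator method of \cite{Bo,MR}, which was applied to reflection problems in \cite{BM}.

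Section \ref{sec-lin} contains the geometric assumptions and the linear estimates, and Section \ref{sec-reg} deals with the regularized equations. The main theorem is proved in Section \ref{sec-main} and the counterexample in Section \ref{sec-counter}. Section \ref{sec-inv} is devoted to the inverse problem.

\section{The linear wave equation and pointwise estimates}\label{sec-lin}

Let $J^\pm$ and $I^\pm$ denote the causal and chronological futures and pasts for $-dt^2+g$. We work in an open set $\mco\subset\{t>-2\}$ which is a \emph{past set}, meaning that $J^-(x)\cap\{t>-2\}\subset\mco$ for $x\in\mco$. Put $S_{ij}=S_i\cap S_j$ and $\Gamma=S_0\cap S_1\cap S_2$. We assume the following.
\begin{itemize}
\item[(G1)] $S_j=\{y_j=0\}$ with $y_j\in C^\infty(\mco)$, and at each point the differentials of those $y_j$ which vanish are independent. The surfaces $S_1,S_2$ are characteristic and $S_0$ is nowhere characteristic.
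\item[(G2)] Each $S_{ij}$ lies in $\{t>-1\}$, is spacelike, and has no two causally related points.
\item[(G3)] For $j=1,2$, consider the forward light rays normal to $S_{0j}$ and not tangent to $S_j$. They sweep out, without caustics, a closed embedded hypersurface $\widehat S_j\subset\mco$ with boundary $S_{0j}$, which meets $S_0\cup S_j$ only in $S_{0j}$.
\end{itemize}
Thus $\widehat S_j$ is the reflected front. Sections \ref{sec-lin}--\ref{sec-main} also cover the \emph{three wave case}, in which $S_0$ is characteristic and (G3) and the $\widehat S_j$ are omitted.

\begin{remark}\label{first}
Conditions (G2) and (G3) are automatic near a first transversal encounter. Assume (G1) and that the surfaces are disjoint for $t\le-1$. Suppose that $q\in\Gamma$ is the only point of $\bigcup S_{ij}$ in $J^-(q)$, and that the rays of $S_1,S_2$ through $q$ are transversal to $S_0$. Then (G2) and (G3) hold in $I^-(x)\cap\{t>-2\}$ for $x\in I^+(q)$ close to $q$, because there the $S_{ij}$ and $\widehat S_j$ are confined to a small neighborhood of $q$.
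\end{remark}

Define the closed conic set
\[
\mcn=\bigcup_jN^*S_j\ \cup\ \bigcup_{i<j}N^*S_{ij}\ \cup\ N^*\widehat S_1\cup N^*\widehat S_2 .
\]
Let $\La$ be the union of the forward null bicharacteristics from $N^*\Gamma$, without their initial points. Each $S_{ij}$ has exactly two null normal directions, so the null part of $\mcn$ is invariant under the forward flow. By (G2), a bicharacteristic through a point of $N^*\Gamma\setminus\mcn$ meets $N^*\Gamma$ only once and never meets $\mcn$. All but at most four of the rays normal to $\Gamma$ at a given point are of this kind.

We use H\"ormander's orders. An element of $I^\nu(N^*\{y=0\})$ has a symbol of order $\nu+\frac12$, so that $y_+^k$ has $\nu=-k-\frac32$. A Lagrangian distribution of order $\nu$ belongs to $H^s$ for $s<-\nu-1$, and it does not belong to $H^{-\nu-1}$ at an elliptic point. We need the following known fact. It results from multiplying oscillatory integrals and applying \cite[Prop.\ 2.1]{GU}, as in the proof of \cite[Theorem 4.3]{DUW}.

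\begin{lemma}\label{prod}
Let $Y_1,\dots,Y_d$, $d\in\{2,3\}$, be hypersurfaces meeting transversally in a spacelike submanifold $Y$. Let $f=\beta f_1\cdots f_d$, where $f_i\in I^{\nu_i}(N^*Y_i)$ is bounded and $\beta$ is smooth and vanishes in the past. Then $\WF(f)$ lies in the union of the conormal bundles of the $Y_i$ and of their intersections.

Suppose that the backward bicharacteristic from $\zeta$ meets $\WF(f)$ at most at one point $(q,\sum\xi_i)\ne\zeta$, where $q\in Y$ and $0\ne\xi_i\in N_q^*Y_i$. Then near $\zeta$, $Qf$ is a Lagrangian distribution of order $\sum\nu_i+d-\frac52$ associated with the flow-out of $N^*Y$. Its principal symbol is $\beta(q)\prod\sigma(f_i)(q,\xi_i)$ times an elliptic factor depending only on the geometry.
\end{lemma}

From now on, the functions to which $Q$ is applied vanish for $t$ near $-2$. Estimates are meant on compact sets. Their constants may depend on the set, but not on the parameter $\ell\in(0,1]$.

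Since $\R^4$ is geodesically convex, Hadamard's construction \cite[Chapter 4]{Fr} gives
\[
Qf(t,x')=\int_{\R^3}\frac{\kappa(x',z')}{d_g(x',z')}f\big(t-d_g(x',z'),z'\big)\,dz'+\int_{J^-(x)}V(x,z)f(z)\,dz,
\]
with $\kappa>0$ smooth and $V$ locally bounded. It follows that
\begin{gather}
\|Qf(t)\|_{L^p}\lesssim\int_{-2}^t\|f(s)\|_{L^p}\,ds,\qquad p=1,\infty,\label{volt}\\
|f|\le m\ \Longrightarrow\ |Qf|\le Qm+C\|m\|_{L^1}.\label{comp}
\end{gather}
In \eqref{volt} both norms are taken on the time slices of the causal past of a compact set. Gronwall's inequality then shows that
\begin{equation}\label{gron}
R=Q(cR+f),\ \ |c|\le C\ \Longrightarrow\ \|R\|_{L^p}\lesssim\|Qf\|_{L^p},\qquad p=1,\infty.
\end{equation}
We shall use the weights $m_j=\langle y_j/\ell\rangle^{-6}$. By transversality,
\[
m_im_j\lesssim\langle\dist(x,S_{ij})/\ell\rangle^{-6},\qquad m_0m_1m_2\lesssim\langle\dist(x,\Gamma)/\ell\rangle^{-6}.
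\]

\begin{lemma}\label{point}
If $|f|\le m_j$, then $|Qf|\lesssim\ell$. If $|f|\le m_im_j$ with $i\ne j$, then $|Qf|\lesssim\ell^2$.
\end{lemma}
\begin{proof}
After a dyadic decomposition in the distance, we may replace the weights by the characteristic functions of the $\ell$-neighborhoods of $S_j$ and $S_{ij}$. By \eqref{comp} and a partition of unity, it is then enough to estimate $Q$ on the smooth majorants below. Fix $0\le\chi\in C_0^\infty(\R)$ equal to $1$ on a large interval, and a cutoff $\psi\ge0$ with small support. Put $\Theta(y)=\int_{-\infty}^y\chi(s/\ell)\,ds$, so that $\Theta=O(\ell)$.

Suppose that $\{y=0\}$ is non-characteristic. For a suitable $c\in C_0^\infty$, the function $\phi=c\int_0^y\Theta$ satisfies $\phi=O(\ell)$ and $P\phi=\psi\chi(y/\ell)+O(\ell)$. Since $\phi=QP\phi$, \eqref{volt} gives $Q(\psi\chi(y/\ell))=O(\ell)$.

Suppose that $\{y=0\}$ is one of the characteristic $S_j$, or is $\widehat S_j$ prolonged slightly beyond its boundary. There are no caustics, so we can choose $y$ to solve the eikonal equation near the forward rays from $\supp\psi$. Then
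\[
P(c\,\Theta(y))=(Lc)\chi(y/\ell)+(Pc)\Theta(y),
\]
where $L$ is the transport operator. Solving $Lc=\psi$ with $c=0$ in the past, we again obtain $Q(\psi\chi(y/\ell))=O(\ell)$.

Near a point of $S_{ij}$, let $y,\hat y$ be eikonal functions defining the two characteristic hypersurfaces through $S_{ij}$. Their differentials are not orthogonal. Hence for a suitable $c\in C_0^\infty$,
\[
P\big(c\,\Theta(y)\Theta(\hat y)\big)=\psi\chi(y/\ell)\chi(\hat y/\ell)+O\big(\ell\chi(y/\ell)+\ell\chi(\hat y/\ell)+\ell^2\big),
\]
and the error is supported in $\supp\psi$. By the previous case and \eqref{comp}, $Q$ maps the error to $O(\ell^2)$. As $c\,\Theta(y)\Theta(\hat y)=O(\ell^2)$, the second assertion follows.
\end{proof}

\begin{lemma}\label{energy}
Let $Y$ be $S_{ij}$ or $\Gamma$, and let $d$ be its codimension. If $|f|\le\langle\dist(x,Y)/\ell\rangle^{-5}$, then $\|Qf\|_{H^1}\lesssim\ell^{(d+1)/2}$.
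\end{lemma}
\begin{proof}
Since $Q$ maps $L^2$ to $H^1$ locally, we may assume that $f$ is supported near a point of $Y$. As $Y$ is spacelike, there is a local time function $s$ vanishing on $Y$. We have $\|f\|_{L^1_sL^2}\lesssim\ell\cdot\ell^{(d-1)/2}$, so the energy estimate for $s$ gives the bound in a neighborhood of $\supp f$. If $\psi$ is supported in this neighborhood and equals $1$ near $\supp f$, then $(1-\psi)Qf=-Q([P,\psi]Qf)$. This gives the bound elsewhere.
\end{proof}

\section{Well-posedness and regularity of the regularized equations}\label{sec-reg}

We shall reduce \eqref{eq} to an equation of the form
\begin{equation}\label{gen}
r=Q\,G(x,w(x),r),\qquad w=(w_0,w_1,w_2).
\end{equation}
Here $G$ is smooth and vanishes for $t\le-\frac32$, and
\[
w_j\in I^{\mu_j}(N^*S_j)\cap L^\infty_{\loc},\qquad k_j=-\mu_j-\tfrac32\ge0,\qquad k=k_0+k_1+k_2.
\]
Fix a solution $r\in L^\infty_{\loc}(\mco)$. Our conclusions are local, so after shrinking $\mco$ we may assume that $r$ is bounded. We may then cut off $G$ in its last variable, outside a neighborhood of the range of $r$.

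Let $\mcz$ be a locally finite family of smooth real vector fields, and write $(\ell Z)^\alpha$ for an ordered product of $|\alpha|$ fields $\ell Z$ with $Z\in\mcz$. A function $f$ depending on $\ell$ is \emph{$\mcz$-regular} if each $(\ell Z)^\alpha f$ is bounded in $L^2_{\loc}$. It is \emph{$\ell$-smooth} if this holds for the coordinate fields.

We split $w_j=w_j^\flat+w_j^\sharp$, where $w_j^\flat$ is uniformly bounded and $\ell$-smooth, and
\begin{equation}\label{sharp}
|w_j^\sharp|\lesssim\ell^{k_j}m_j.
\end{equation}
To do so, localize $w_j$ to a chart in which $y_j$ is a coordinate. Its Fourier transform in $y_j$ is then a symbol of order $-k_j-1$. Put $w_j^\flat=\psi\,\chi(\ell D_{y_j})w_j$, where $\psi=1$ on $\supp w_j$ and $\chi\in C_0^\infty$ equals $1$ near $0$. The bound $|w_j^\sharp|\lesssim\ell^{k_j}$ follows by integrating the symbol if $k_j>0$, and from the boundedness of $w_j$ if $k_j=0$. Six integrations by parts give $|y_j^6w_j^\sharp|\lesssim\ell^{k_j+6}$, which proves \eqref{sharp}.

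For $\sigma\in[0,1]^3$ let $w(\sigma)=(w_j^\flat+\sigma_jw_j^\sharp)_{j=0}^2$, and consider
\begin{equation}\label{regeq}
U(\sigma)=Q\,G(x,w(\sigma),U(\sigma)).
\end{equation}
By \eqref{volt}, Picard iteration gives a unique solution in $L^\infty_{\loc}(\mco)$, bounded uniformly in $\ell$ and $\sigma$. By the implicit function theorem it is smooth in $\sigma$, with values in $L^\infty_{\loc}$. Uniqueness gives $U(1,1,1)=r$.

To study the other vertices of the cube we use two tools from the conormal theory. The first is the Gagliardo--Nirenberg inequality for vector fields \cite{MR}. If $f$ is bounded and compactly supported, and $Z^\alpha f\in L^2$ for $|\alpha|\le N$, then $Z^\alpha f\in L^{2N/|\alpha|}$ for $|\alpha|\le N$. The proof is by integration by parts, and its constants depend on the fields only through their number and the size of their divergences. They are therefore uniform for the fields $\ell Z$. With the chain rule and H\"older's inequality this gives:
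\begin{itemize}
\item[(GN)] If $f$ is uniformly bounded and $(\ell Z)^\alpha f$ is bounded in $L^2_{\loc}$ for $|\alpha|\le N$, then the same is true of any smooth function of $(x,f)$. Here $f$ may be vector valued.
\end{itemize}

The second tool is a division lemma. We use three types of charts, each with a list of vector fields.
\begin{itemize}
\item[(a)] A chart with no distinguished surface, and the coordinate fields.
\item[(b)] A chart $(y,z)$ with one surface $\{y=0\}$, either characteristic or nowhere characteristic, and the fields $y\p_y,\p_{z_i}$.
\item[(c)] A chart $(y,\hat y,z)$ near a point of $S_{ij}$, and the fields $y\p_y+\hat y\p_{\hat y},\p_{z_i}$. Here $y,\hat y$ are eikonal functions defining the two characteristic hypersurfaces through $S_{ij}$.
\end{itemize}
In (c), if $i=0$ and $S_0$ is non-characteristic, we take $S_j=\{y=0\}$ and solve for $\hat y$ with the Cauchy data $\hat y=y$ on $S_0$. This is possible because the rays of $S_j$ are transversal to $S_0$. Then $S_0=\{y=\hat y\}$, so the fields are tangent to all three surfaces. Below, $A$ denotes various first order differential operators.

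\begin{lemma}\label{div}
In each of these charts, let $D$ be a second order operator for which the characteristic surfaces of the chart are characteristic. Then $D=cP+\sum AZ+A$, where $c$ is smooth and $Z$ runs over the listed fields.
\end{lemma}
\begin{proof}
We compute modulo operators of the stated form. Case (a) is clear. In (b) we have $D\equiv e\,\p_y^2$ for some function $e$. Either $\p_y^2\equiv0$, because the surface is non-characteristic, or $e$ is divisible by $y$.

In (c), the eikonal equations show that $P$ is a nonvanishing multiple of $\p_y\p_{\hat y}$, up to terms $A\p_{z_i}$ and $A$. Hence $\p_y\p_{\hat y}\equiv0$ and $D\equiv e\,\p_y^2+\hat e\,\p_{\hat y}^2$, where $y$ divides $e$ and $\hat y$ divides $\hat e$. Finally $y\p_y^2\equiv\p_y(y\p_y+\hat y\p_{\hat y})\equiv0$, and likewise $\hat y\p_{\hat y}^2\equiv0$.
\end{proof}

Let $\mco_*=\mco\setminus\bigcup J^+(S_{ij})$. This is an open past set in which the $S_j$ are disjoint.

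\begin{prop}\label{reg}
\begin{enumerate}
\item $U(0,0,0)$ is $\ell$-smooth.
\item We have $Z^\alpha r\in H^1_{\loc}(\mco_*)$ for all products of vector fields tangent to the $S_j$.
\item For each $\zeta\notin\mcn$ there is a compactly supported $T\in\Psi^0$, elliptic at $\zeta$ and depending only on the geometry, such that
\[
\|TU(\sigma)\|_{H^N}\le C_N\ell^{-N}\quad\text{for all $N$ and all }\sigma\in\{0,1\}^3\setminus\{(1,1,1)\}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Write $U=U(\sigma)$. Suppose that, in an open past set, $w(\sigma)$ is $\mcz$-regular and every $Z\in\mcz$ satisfies
\begin{equation}\label{comm}
[P,Z]=cP+\sum_{Z'\in\mcz}AZ'+A+D_Z.
\end{equation}
Here $D_Z$ is allowed to be a second order operator supported in an open set where all $(\ell\p)^\alpha U$ are already known to be bounded in $H^1_{\loc}$. We claim that $\mathbf U_N=((\ell Z)^\alpha U)_{|\alpha|\le N}$ is bounded in $H^1_{\loc}$ for all $N$.

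For $N=0$ this is the energy estimate. If it holds for $N-1$, then $\mathbf U_N$ is bounded in $L^2_{\loc}$. By (GN), so is $(\ell Z)^\alpha PU$ for $|\alpha|\le N$. Iterating \eqref{comm}, we obtain a system
\[
P\mathbf U_N=\mathbf A\mathbf U_N+\mathbf f,
\]
where $\mathbf A$ is of first order with coefficients bounded in $C^\infty$, and $\mathbf f$ is bounded in $L^2_{\loc}$. The terms containing $D_Z$ carry a factor $\ell$ and are included in $\mathbf f$. Since $\mathbf U_N$ vanishes in the past, existence, uniqueness and the energy estimate for this linear system prove the claim. The coordinate fields give (1).

Next consider a collection of the $S_j$ in a past set where they are disjoint, or a pair of characteristic surfaces $S_i,S_j$ in $\mco$. Cover the set by charts (a), (b), (c) adapted to these surfaces. Let $\mcz$ consist of the listed fields multiplied by a subordinate partition of unity. Each $Z\in\mcz$ is tangent to the surfaces, so the characteristic ones are characteristic for $[P,Z]$. Lemma \ref{div} and the partition of unity give \eqref{comm} with $D_Z=0$. If $\sigma_l=0$ for each $S_l$ outside the collection, then $w(\sigma)$ is $\mcz$-regular and the claim applies. With $\ell=1$ and $\sigma=(1,1,1)$ this proves (2).

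It remains to treat the pair $S_0,S_j$ with $S_0$ non-characteristic, when the third component of $\sigma$ is zero. By the case just proved, all $(\ell\p)^\alpha U$ are bounded in $H^1_{\loc}$ in
\[
\mco'=\mco\setminus\big(J^+(S_{0j})\cup S_0\cup S_j\big).
\]
Construct $\mcz$ as before for $S_0,S_j,\widehat S_j$, with the charts (a), (b) disjoint from $S_{0j}$. In a chart (c), the surface $\widehat S_j$ is only the forward half of $\{\hat y=0\}$. The coefficient $\hat e$ of $\p_{\hat y}^2$ in $[P,Z]$ vanishes on this half. It also vanishes on the backward half near $S_{0j}$, since only fields from charts (c) are nonzero there. By (G2), the open backward half lies in $\mco'$. Thus, after localization, $\hat e$ is the sum of a multiple of $\hat y$ and a function supported in $\mco'$. The latter gives a permitted term $D_Z$, and the claim applies again.

Every vertex in (3) has a zero component, so it is covered by one of the three pairs. Given $\zeta\notin\mcn$, we choose the charts (c) to avoid the base point of $\zeta$, unless that point lies in $S_{ij}$. Then some $Z\in\mcz$ is elliptic at $\zeta$. If $T$ is microsupported close to $\zeta$, then $T=T_NZ^N+T_N'$ with $T_N,T_N'\in\Psi^{-N}$. This proves (3).
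\end{proof}

\section{The nonlinear responses}\label{sec-main}

We keep the notation of Section \ref{sec-reg}. We first estimate the derivatives of $U$ in $\sigma$, then study $r$ on $\Gamma$, and finally identify the leading singularity.

\subsection{The triple difference}
Write $U_j,U_{ij},U_{012}$ for the mixed derivatives of $U(\sigma)$ in distinct components of $\sigma$, and put
\[
B=\p_{w_0}\p_{w_1}\p_{w_2}G.
\]

\begin{lemma}\label{diff}
Uniformly in $\sigma$ we have $|U_j|\lesssim\ell^{k_j+1}$, $|U_{ij}|\lesssim\ell^{k_i+k_j+2}$ and
\begin{equation}\label{triple}
\Big\|U_{012}-Q\Big(B\big(x,w(\sigma),U(\sigma)\big)w_0^\sharp w_1^\sharp w_2^\sharp\Big)\Big\|_{H^1}\lesssim\ell^{k+5/2}.
\end{equation}
Moreover, $r\in C^{1/2}(\mco)$.
\end{lemma}
\begin{proof}
Let $X=(w(\sigma),U(\sigma))$, and let primes denote derivatives of $G$ in $(w,r)$. Differentiating \eqref{regeq} gives $PU_j=G_rU_j+G_{w_j}w_j^\sharp$. By \eqref{sharp}, Lemma \ref{point} and \eqref{gron},
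\[
|U_j|\lesssim\ell^{k_j+1},\qquad|X_j|\lesssim\ell^{k_j}(m_j+\ell).
\]
Next, $PU_{ij}=G_rU_{ij}+G''[X_i,X_j]$, and the last term is $O\big(\ell^{k_i+k_j}(m_i+\ell)(m_j+\ell)\big)$. The same estimates give $|U_{ij}|\lesssim\ell^{k_i+k_j+2}$.

Since $X_{ij}=(0,U_{ij})$, a third differentiation gives
\begin{align*}
PU_{012}&=G_rU_{012}+G'''[X_0,X_1,X_2]+G''[X_0,X_{12}]+G''[X_1,X_{02}]+G''[X_2,X_{01}]\\
&=G_rU_{012}+B\,w_0^\sharp w_1^\sharp w_2^\sharp+e,
\end{align*}
where
\[
|e|\lesssim\ell^{k+1}\sum_{i<j}m_im_j+\ell^{k+2}\sum_jm_j+\ell^{k+3}.
\]
We apply Lemma \ref{energy} to the first sum, and the bound $Q:L^2\to H^1$ to the other terms. This gives $\|Qe\|_{H^1}\lesssim\ell^{k+5/2}$.

The function $Bw_0^\sharp w_1^\sharp w_2^\sharp+e$ is $O(\ell^{k+3})$ in $L^1$. By Lemma \ref{point}, its image under $Q$ is $O(\ell^{k+2})$ in $L^\infty$. By \eqref{volt} and \eqref{gron}, $U_{012}$ is $O(\ell^{k+3})$ in $L^1$ and $O(\ell^{k+2})$ in $L^\infty$. It is therefore $O(\ell^{k+5/2})$ in $L^2$. Hence $\|Q(G_rU_{012})\|_{H^1}\lesssim\ell^{k+5/2}$, which proves \eqref{triple}.

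Finally, let $U^\ell=U(0,0,0)$. The bound on $U_j$ gives $|r-U^\ell|\lesssim\ell$. Proposition \ref{reg}(1) and Sobolev embedding give $\|U^\ell\|_{C^5}\lesssim\ell^{-8}$. By interpolation,
\[
\|U^\ell-U^{\ell/2}\|_{C^{1/2}}\lesssim\ell^{9/10}\ell^{-8/10},
\]
and we sum over dyadic $\ell$.
\end{proof}

\subsection{The solution on the interaction curve}
The coefficient of the conic wave will involve $r|_\Gamma$. Although $r$ is singular at $\Gamma$, this restriction is smooth.

\begin{lemma}\label{trace}
We have $r|_\Gamma\in C^\infty(\Gamma)$.
\end{lemma}
\begin{proof}
Fix $q\in\Gamma$ and put $y'=(y_0,y_1,y_2)$. Since $\Gamma$ is spacelike, we can choose a fourth coordinate $y_3$ vanishing at $q$, and linear functions $s,\eta_1,\eta_2$ of $y'$, such that the metric at $q$ is $-ds^2+|d\eta|^2+dy_3^2$, with $s$ increasing to the future. The $S_{ij}$ are spacelike linear subspaces in these coordinates. Hence, for some $c_0>1$, they miss the cone $\{|\eta|\le c_0|s|,\ s<0\}$.

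Fix $c_1\in(1,c_0)$, and restrict to a causally convex neighborhood of $q$ in which the coordinate speed of light is less than $c_1$. For $c_1<c<c_0$ and a small fixed $\delta$, the sets
\[
\mcr_c=\{-\delta<s<0,\ |\eta|<c|s|,\ |y_3|<c(\delta+|s|)\}
\]
are past sets relative to $\{s>-\delta\}$. By (G2), $J^-(q)$ meets the $S_{ij}$ only at $q$. So for small $\delta$, the part of $\overline{\mcr_c}$ in $\{s<0\}$ lies in $\mco_*$.

Let $\mcy=\{y_0\p_0,y_1\p_1,y_2\p_2,\p_3\}$. We prove by induction on $N$ that
\begin{equation}\label{cone}
Y^\alpha r\in L^2(\mcr_c)\quad\text{for }|\alpha|\le N\text{ and all }c\in(c_1,c_0).
\end{equation}
This is clear for $N=0$. Assume it for $N$. Let $\vartheta(s)$ vanish near $s=-\delta$ and equal $1$ for $s\ge-\delta/2$, and put $f=P(\vartheta r)=\vartheta G+[P,\vartheta]r$. Then $Y^\alpha f\in L^2(\mcr_c)$ for $|\alpha|\le N$. For the commutator term this is Proposition \ref{reg}(2). For the other term it follows from (GN), because the fields in $\mcy$ are tangent to $\Gamma$ and the conic cutoffs between two of the regions $\mcr_c$ have bounded $\mcy$-derivatives.

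In $\mcr_c$, at most one of $|y_0|,|y_1|,|y_2|$ is much smaller than $|s|$. We can therefore write $f=\sum f_{h,j}$, with $h$ dyadic and $f_{h,j}$ supported where $|s|\sim h$ and $|y_i|\sim h$ for $i\in\{0,1,2\}\setminus\{j\}$. Consider the family
\[
\mcy_{h,j}=\{y_j\p_j,\ \p_3\}\cup\{h\p_i:\ i\in\{0,1,2\}\setminus\{j\}\}.
\]
The products of at most $N$ of these fields, applied to $f_{h,j}$, are bounded in $L^2(\mcr_c)$ uniformly in $h$.

Let $\phi$ be the forward solution of $P\phi=f_{h,j}$ in $\mcr_c$. It is supported where $|y'|\lesssim h$. By Lemma \ref{div}(b), each $Y\in\mcy_{h,j}$ satisfies
\[
[P,Y]=eP+h^{-1}\sum_{Y'\in\mcy_{h,j}}AY'+A,
\]
where the function $e$ and the coefficients of the operators $A$ are bounded in $C^\infty$. So the vector $\Phi$ of all products of at most $N$ such fields applied to $\phi$ satisfies $P\Phi=h^{-1}\mathbf A\Phi+\mathbf f$, with $\|\mathbf f\|_{L^2}\lesssim1$. The $s$-interval involved has length $O(h)$. The energy estimate therefore has a uniform constant, and gives
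\[
\|\nabla\Phi\|_{L^2}+h^{-1}\|\Phi\|_{L^2}\lesssim h.
\]
Where $|y'|\lesssim h$, a product of fields from $\mcy$ is a combination, with bounded coefficients, of products from $\mcy_{h,j}$ of no greater length. Hence $\|Y^\alpha\phi\|_{L^2}\lesssim h$ for $Y\in\mcy$ and $|\alpha|\le N+1$. Summing over $h$ and $j$ proves \eqref{cone} for $N+1$.

Now let $r_h(y_3)$ be the average of $r(\cdot,y_3)$ over $\{-2h<s<-h,\ |\eta|<|s|\}$. By \eqref{cone}, $\|r_h\|_{H^N}\le C_Nh^{-3/2}$ near $y_3=0$, for every $N$. By Lemma \ref{diff}, $r|_\Gamma-r_h=O(h^{1/2})$. Taking $h=\lambda^{-N/2}$, we see that after localization the part of $r|_\Gamma$ at frequency $\lambda$ is $O(\lambda^{-N/4})$ in $L^2$. Since $N$ is arbitrary, $r|_\Gamma$ is smooth.
\end{proof}

\subsection{Singularities of the solution}
If $k_j>0$, then $w_j$ is H\"older continuous of exponent $\min(k_j,\frac12)$, and its restriction to $S_j$ is smooth.

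\begin{prop}\label{lead}
Let $\gamma$ be the minimum of $\frac12$ and of those $k_j$ for which $B$ depends on $w_j$, and assume $\gamma>0$. Then $B(x,w,r)|_\Gamma$ is smooth. If $\beta$ is a smooth extension of it supported in $t>-1$, then
\[
r-Q(\beta w_0w_1w_2)\in H^s\quad\text{microlocally outside $\mcn$, for all }s<k+3+\gamma.
\]
\end{prop}
\begin{proof}
The first assertion follows from Lemma \ref{trace}. The function $B(x,w,r)-\beta$ belongs to $C^\gamma$ and vanishes on $\Gamma$. Also $|U(\sigma)-r|\lesssim\ell$ and $|w_j(\sigma)-w_j|\lesssim\ell^{k_j}$. Therefore
\[
\big|B(x,w(\sigma),U(\sigma))-\beta\big|\,|w_0^\sharp w_1^\sharp w_2^\sharp|\lesssim\ell^{k+\gamma}\langle\dist(x,\Gamma)/\ell\rangle^{-5}.
\]
Put $R(\sigma)=U(\sigma)-Q\big(\beta\,w_0(\sigma)w_1(\sigma)w_2(\sigma)\big)$. By \eqref{triple} and Lemma \ref{energy}, its mixed third derivative satisfies $\|R_{012}\|_{H^1}\lesssim\ell^{k+2+\gamma}$. The function $R(1,1,1)=r-Q(\beta w_0w_1w_2)$ does not depend on $\ell$, and
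\[
R(1,1,1)=\int_{[0,1]^3}R_{012}\,d\sigma+\sum_{\sigma\in\{0,1\}^3\setminus\{(1,1,1)\}}(-1)^{\sigma_0+\sigma_1+\sigma_2}R(\sigma).
\]
Let $\zeta\notin\mcn$. Proposition \ref{reg}(3) applies to both terms of each $R(\sigma)$ in the sum, the second being the case $G=\beta w_0w_1w_2$. So the dyadic part of $TR(1,1,1)$ at frequency $\lambda$ has $L^2$ norm at most
\[
C\lambda^{-1}\ell^{k+2+\gamma}+C_N(\lambda\ell)^{-N}.
\]
Take $\ell=\lambda^{-1+\delta}$ with $\delta>0$ small, and then take $N$ large.
\end{proof}

We return to \eqref{eq}. Assume that $a,v_1,v_2$ are locally bounded, with orders $\mu_j=-k_j-\frac32\le-\frac32$, and that one of the following holds.
\begin{itemize}
\item[(W1)] $F_1$ is a polynomial of degree at most two in $u$. We then set $\gamma=\frac12$.
\item[(W2)] For $j=1,2$, either $k_j>0$, or $v_j$ is smooth up to $S_j$ from each side. We then let $\gamma$ be the minimum of $\frac12$ and the positive numbers among $k_1,k_2$.
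\end{itemize}
Under (W2), let $[v_j]$ be the jump of $v_j$ from $y_j<0$ to $y_j>0$, which is zero if $k_j>0$. For $q\in\Gamma$, let $u_-(q)$ be the limit of $u$ at $q$ from $\{y_1<0,\ y_2<0\}$. It exists because $u-v_1-v_2$ is continuous, as we shall see. Define
\begin{equation}\label{b}
b(q)=\int_0^1\!\!\int_0^1\p_u^2F_1\big(q,\ u_-(q)+s_1[v_1](q)+s_2[v_2](q)\big)\,ds_1ds_2.
\end{equation}
Under (W1) this simply means $b=\p_u^2F_1$. We now state the main result.

\begin{theorem}\label{main}
Assume (G1)--(G3) and either (W1) or (W2), and let $u\in L^\infty_{\loc}(\mco)$ be any solution of \eqref{eq}. Then $b\in C^\infty(\Gamma)$. Extend $b$ to a smooth function supported in $t>-1$, and put $E=-Q(b\,a\,v_1v_2)$ and $\mu=\mu_0+\mu_1+\mu_2+\frac12$.
\begin{enumerate}
\item Microlocally outside $\mcn$, we have $u-E\in H^s$ for all $s<-\mu-1+\gamma$. In particular, $u$ has this regularity outside $\mcn\cup N^*\Gamma\cup\La$.
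\item Near $\La\setminus\mcn$ we have $E\in I^\mu(\La)$. On the bicharacteristic from $(q,\xi_0+\xi_1+\xi_2)$, where $\xi_j\in N_q^*S_j$, its principal symbol is an elliptic geometric factor times
\[
b(q)\,\sigma(a)(q,\xi_0)\,\sigma(v_1)(q,\xi_1)\,\sigma(v_2)(q,\xi_2).
\]
\item Suppose that $b(q)\ne0$ and that $a,v_1,v_2$ are elliptic at $q$. Then at every point of $\La\setminus\mcn$ issuing from $q$, we have $u\in H^s$ microlocally if and only if $s<-\mu-1$. In particular, all these points belong to $\WF(u)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Note that $-\mu-1=k+3$. Put $r=u-v_1-v_2$ and $w_0=a$. Under (W1), or if $k_1,k_2>0$, take $w_j=v_j$ for $j=1,2$ and
\[
G=-F_0(x,w_1+w_2+r)-w_0F_1(x,w_1+w_2+r).
\]
Since $Pr=0$ for $t<-1$, we may multiply $G$ by a function of $t$ which vanishes for $t\le-\frac32$ and equals $1$ for $t\ge-\frac54$. Then $r$ solves \eqref{gen}. For $t>-1$ we have $B=-\p_u^2F_1(x,w_1+w_2+r)$. This is independent of $w_0$, and under (W1) it is independent of $w$. So Proposition \ref{lead} applies with $\beta=-b$.

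Suppose instead that (W2) holds and $k_j=0$ for one or both of $j=1,2$. For such $j$, choose smooth $v_j^\pm$ with $v_j=v_j^\pm$ on $\pm y_j>0$, and let $w_j=H(y_j)$ be the Heaviside function. The identity
\[
\Psi(v_j)=\Psi(v_j^-)+w_j\big(\Psi(v_j^+)-\Psi(v_j^-)\big),
\]
valid for any function $\Psi$, lets us rewrite $G$ so that it is affine in $w_j$. Then $B$ is independent of $w_j$, and the derivative in $v_j$ is replaced by a difference. Thus Proposition \ref{lead} applies with $\beta=-b\prod(v_j^+-v_j^-)$, the product being over these $j$. The difference between $\beta w_0w_1w_2$ and $-b\,av_1v_2$ is a sum of products with at most two singular factors. Its wave front set lies in $\mcn$, and so does that of its image under $Q$.

In all cases $r$ is continuous by Lemma \ref{diff}, and $b$ is smooth by Lemma \ref{trace}. Since $\WF(v_j)\subset\mcn$, we obtain the first statement of (1). Lemma \ref{prod} and propagation of singularities give $\WF(E)\subset\mcn\cup N^*\Gamma\cup\La$, and they also give (2). In (3), $E$ is elliptic of order $\mu$ and $u-E\in H^{-\mu-1}$ at the point in question.
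\end{proof}

For $Pu+au^2=0$ we have $b=2$. Thus the cross term $-2Q(av_1v_2)$ found in \cite{DUW} is the leading conic singularity of the solution at every amplitude. For other nonlinearities the coefficient depends on the solution through \eqref{b}.

\begin{theorem}\label{three}
Assume (G1) and (G2) in the three wave case. For $j=0,1,2$, let $v_j\in I^{\mu_j}(N^*S_j)$ satisfy $Pv_j=0$ and the alternative in (W2). Let $\gamma$ be the minimum of $\frac12$ and the positive $k_j$. Suppose that $u\in L^\infty_{\loc}(\mco)$ solves $Pu+F(x,u)=0$, with $F$ smooth, and that $u=v_0+v_1+v_2$ for $t<-1$. Then the conclusions of Theorem \ref{main} hold with $v_0$ in place of $a$ and
\[
b(q)=\int_{[0,1]^3}\p_u^3F\Big(q,\ u_-(q)+\sum_js_j[v_j](q)\Big)\,ds,
\]
where $u_-$ is the limit from $\{y_0,y_1,y_2<0\}$.
\end{theorem}
\begin{proof}
Repeat the previous proof with $r=u-v_0-v_1-v_2$ and $G=-F(x,w_0+w_1+w_2+r)$, making $G$ affine in each variable that corresponds to a jump.
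\end{proof}

For waves of equal order with $k_j>\frac92$, a stronger statement, with a Lagrangian remainder, is proved in \cite{SB}. Both of our theorems also hold in two space dimensions, as one sees by adding a flat variable.

\section{The solution versus the second order response}\label{sec-counter}

We now show that the remainder in Theorem \ref{main}(1) need not be smooth off $\La$, nor Lagrangian on $\La$. We shall find singularities in a Taylor coefficient with respect to parameters, in the spirit of \cite{JS}. The next lemma transfers them to the solution.

\begin{lemma}\label{hol}
Let $\tau\mapsto u_\tau\in L^2_{\loc}$ be holomorphic in a connected open set $D\subset\mathbb C$. Suppose that $\zeta\notin\WF(u_\tau)$ for $\tau$ in a subset of $D\cap\R$ of positive measure. Then $\zeta\notin\WF(\p_\tau^ju_\tau)$ for all $\tau\in D$ and $j\ge0$.
\end{lemma}
\begin{proof}
Countably many microlocal cutoffs suffice to test regularity at $\zeta$. So there is one compactly supported $T\in\Psi^0$, elliptic at $\zeta$, such that $Tu_\tau$ is smooth on a set of positive measure. Removing subsets of small measure, we obtain a compact set $K\subset D\cap\R$ of positive measure on which each norm $\|Tu_\tau\|_{H^N}$ is bounded.

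Let $\Pi_\lambda$ be the dyadic frequency cutoffs. The functions $\log\|\Pi_\lambda Tu_\tau\|_{L^2}$ are subharmonic and locally bounded above, uniformly in $\lambda$. On $K$ they are at most $C_N-N\log\lambda$. Since $K$ is not polar, the two constants theorem \cite[Section 4.3]{Ra} gives $\|\Pi_\lambda Tu_\tau\|_{L^2}\le C_N'\lambda^{-\theta N}$ on each compact subset of $D$, with $\theta>0$ independent of $N$. Cauchy's formula completes the proof.
\end{proof}

\begin{theorem}\label{counter}
Let $g$ be Euclidean, let $m\ge1$ be an integer, and put
\[
v_j=(\omega_j\cdot x'-t)_+^m,\qquad\omega_1=2^{-1/2}(1,1,0),\quad\omega_2=2^{-1/2}(-1,1,0).
\]
There are a stationary interface $S_0$, a past set $\mco$ in which (G1)--(G3) hold with $\Gamma\ne\emptyset$, and a piecewise smooth $a$ with nonzero jump on $\Gamma$, which have the following property. For almost every $\eps\in(0,1)$, the bounded solution of
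\[
Pu+au^2=0,\qquad u=\eps(v_1+v_2)\ \text{ for }t<-1,
\]
is such that every point of $\La$ is a limit of points of $\WF(u)\setminus(\mcn\cup N^*\Gamma\cup\La)$. In particular, $u$ is not microlocally a Lagrangian distribution associated with $\La$ near any point of $\La$.
\end{theorem}
\begin{proof}
All functions will be independent of $x_3$, so we describe the construction in $\R^{1+2}$, with $x'=(x_1,x_2)$.

\emph{Step 1: the interface.} For large $n$ let $h=4^{-n}$ and
\[
z_1=(h,e^{-1/h}),\qquad z_2=(2h,e^{-1/h}),\qquad z_3=(3h,0).
\]
By symmetry, $z_1$ and $z_2$ lie on one ellipse with foci $0$ and $z_3$. Its tangent lines at these points have slopes $O(h^{-1}e^{-1/h})$. Cut off the two corresponding affine functions of $x_1$ to the intervals of radius $h/8$ about $h$ and $2h$, and sum over $n$. We obtain a smooth function $\varphi(x_1)$ which is flat at $0$ and satisfies $|\varphi|\le|x_1|/2$. Its graph agrees with the tangent lines near $z_1,z_2$, and with the $x_1$-axis near $z_3$.

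Let $S_0=\{x_2=\varphi(x_1)\}$ and $H=H(x_2-\varphi(x_1))$. Then $\Gamma$ is the origin $q_0$, and $\La$ is the conormal bundle of the cone $\mathcal C=\{t=|x'|>0\}$. Remark \ref{first} provides $\mco$. Put
\[
q_1=(|z_1|,z_1),\qquad q_2=(|z_2|,z_2),\qquad q_3=(|z_1|+|z_3-z_1|,\ z_3).
\]
The rays from $q_0$ to $q_1$ and $q_2$ are reflected by $S_0$ into two rays which both reach $q_3$. These are transversal to $S_0$, and the conormals of $S_0$ and of the two reflected fronts are independent at $q_3$. The points $q_1,q_2$ are not causally related, $q_3$ lies strictly inside $\mathcal C$, and $v=v_1+v_2$ vanishes near $q_1,q_2,q_3$.

Let $\La_n$ be the translate of $\La$ by $q_3$. It lies over the interior of $\mathcal C$, and it tends to $\La$ as $n\to\infty$. Now $\mcn$ is closed and $\La\setminus\mcn$ is dense in $\La$. So it suffices to arrange that $\WF(u)$ contains a countable dense subset of $\bigcup_n\La_n$ in $\{t<1\}$.

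Consider complex smooth functions $\alpha$ supported in the ball of radius $\frac12$ about $q_0$, with $\|\alpha\|_{L^\infty}<\delta$. For small $\delta$, \eqref{volt} and the contraction principle give a solution $u[\alpha]$ of $u=v-Q(\alpha Hu^2)$ in $\{t<1\}$. It depends holomorphically on $\alpha$, with values in $L^\infty_{\loc}$.

\emph{Step 2: one additional singularity.} Fix $n$, and fix $\zeta\in\La_n$ which is not on one of the two rays arriving at $q_3$ or on their reflections there. We claim that $\zeta\in\WF(u[\alpha])$ for some real $\alpha$ which is as small as we wish in any given $C^N$ norm.

Let $\alpha_i\ge0$, $0\le i\le3$, be cutoffs with $\alpha_i(q_i)=1$, whose supports are chosen successively small enough. Put
\[
\Phi=Q(\alpha_0Hv^2),\qquad R_i=Q(\alpha_iH\Phi^2),\quad i=1,2.
\]
We expand $u[\sum\eps_i\alpha_i]$ in the $\eps_i$, using the causal order of the supports. When $\eps_3=0$, the solution is the sum of $v$, a function of $\eps_0$ equal to $-\eps_0\Phi+O(\eps_0^2)$, and two terms indexed by $i=1,2$. The $i$th of these depends only on $(\eps_0,\eps_i)$, and its coefficient of $\eps_i$ is $-\eps_0^2R_i+O(\eps_0^3)$. The derivative of the solution in $\eps_3$ at $\eps_3=0$ is $-Q(\alpha_3Hu^2)$. Hence the coefficient of $\eps_0^4\eps_1\eps_2\eps_3$ is
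\begin{equation}\label{coef}
-2Q(\alpha_3HR_1R_2).
\end{equation}

Let $i\in\{1,2\}$. Near $q_i$, the terms $Q(\alpha_0Hv_j^2)$ are smooth, since the directions of $z_1,z_2$ differ from the incident and reflected directions at $q_0$. By Lemma \ref{prod}, $\Phi$ is therefore conormal to $\mathcal C$ near $q_i$, and elliptic of order $\nu=-2m-4$. Also $\Phi(q_i)>0$. Indeed, the fundamental solution in $\R^{1+2}$ is positive inside the cone, and $\alpha_0Hv^2\ge0$ does not vanish identically in $I^-(q_0)$.

If $y$ defines $\mathcal C$, we can write $\Phi=\Phi_0+y\Phi_1$ with $\Phi_0$ smooth and $\Phi_1\in I^{\nu+1}(N^*\mathcal C)$. The space $I^{\nu+1}(N^*\mathcal C)$ is an algebra because $\nu+1<-\frac32$; see \cite[Section 2]{SW}. Thus $y^2\Phi_1^2\in I^{\nu-1}$, and $\Phi^2$ has principal symbol $2\Phi\,\sigma(\Phi)$. So $\Phi^2$ is elliptic at $q_i$.

By Lemma \ref{prod} with $d=2$, near $q_3$ the function $R_i$ is an elliptic conormal distribution to the $i$th reflected front. This front is smooth, because the mirror at $z_i$ is flat. Lemma \ref{prod} with $d=3$ now shows that $\zeta$ is in the wave front set of \eqref{coef}.

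Suppose that $u[\sum\eps_i\alpha_i]$ were regular at $\zeta$ for all small real $\eps_i$. Applying Lemma \ref{hol} in one variable at a time, we would find that every Taylor coefficient is regular at $\zeta$. This contradiction proves the claim.

\emph{Step 3: all the singularities at once.} Choose a sequence $\zeta_l$, $l\ge1$, of points as in Step 2 which is dense in $\bigcup_n\La_n$ in $\{t<1\}$. Choose real $\alpha^l$ with $\zeta_l\in\WF(u[\alpha^l])$, and a real $\alpha^0$ with $\alpha^0(q_0)\ne0$, such that $\|\alpha^l\|_{C^l}\le2^{-l-10}\delta$ for all $l\ge0$. Define
\[
\alpha(\tau)=\sum_{l\ge0}\frac{\sin\pi(\tau-l)}{\pi(\tau-l)}\,\alpha^l,\qquad|\operatorname{Im}\tau|<1.
\]
This is holomorphic with values in $C^\infty$ and real for real $\tau$. It satisfies $\|\alpha(\tau)\|_{L^\infty}<\delta/2$ and $\alpha(l)=\alpha^l$.

By Lemma \ref{hol}, for each $l\geq1$ we have $\zeta_l\in\WF(u[\alpha(\tau)])$ for almost every real $\tau$. Also $\alpha(\tau)(q_0)\ne0$ for almost every real $\tau$. Fix a real $\tau$ with all these properties and put $a=\alpha(\tau)H$. The solution in the theorem is $\eps\,u[\eps\alpha(\tau)]$. It is holomorphic in $|\eps|<2$, and it is singular at every $\zeta_l$ when $\eps=1$. By Lemma \ref{hol} again, it is singular at every $\zeta_l$ for almost every $\eps\in(0,1)$.
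\end{proof}

\section{The inverse problem}\label{sec-inv}

In \cite[Theorem 6.1]{DUW}, the principal symbol of $a$ is recovered by differentiating a two-parameter family of solutions at zero amplitude. Theorem \ref{main} allows us to use one solution instead. With discontinuous incident waves it also recovers a nonlinearity which is not a polynomial.

Fix $S_0,S_1,S_2$ satisfying (G1)--(G3), a point $q\in\Gamma$, and $\zeta\in\La\setminus\mcn$ on a bicharacteristic from $q$. Let $\mathscr U$ be any neighborhood of the base point of $\zeta$. The superscripts $i=1,2$ refer to two equations of the form \eqref{eq}, and to locally bounded solutions of them with the same incident waves.

\begin{theorem}\label{inv}
\begin{enumerate}
\item Let the nonlinearities be $F_0^{(i)}(x,u)+a^{(i)}u^2$, where $a^{(i)}\in I^{\mu_0}(N^*S_0)$ are bounded and classical. Let $v_1,v_2$ be bounded and elliptic at $q$. If $u^{(1)}-u^{(2)}$ is smooth in $\mathscr U$, then $\sigma(a^{(1)})=\sigma(a^{(2)})$ at $q$. In particular, one solution determines the jump at $q$ of a piecewise smooth $a$, without knowledge of $F_0$.
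\item Let the nonlinearities be $F_0^{(i)}+H(y_0)F_1^{(i)}$, with $F_0^{(i)},F_1^{(i)}$ vanishing at $u=0$. Let $v_j=\lambda_jV_j$, where $V_j$ is piecewise smooth, vanishes in $I^-(q)$, and has jump $1$ at $q$ towards the future. Suppose that for all $(\lambda_1,\lambda_2)\in\R^2$ the solutions exist and $u^{(1)}-u^{(2)}$ is smooth in $\mathscr U$. Then $F_1^{(1)}(q,u)-F_1^{(2)}(q,u)$ is a linear function of $u\in\R$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{main}(1), in both cases $E^{(1)}-E^{(2)}\in H^{-\mu-1}$ at $\zeta$. Hence this Lagrangian distribution of order $\mu$ is not elliptic there.

(1) Here $b=2$ for both equations. If the principal symbols of the real functions $a^{(i)}$ differed at $q$, then $a^{(1)}-a^{(2)}$ would be elliptic at $q$. By Theorem \ref{main}(2), $E^{(1)}-E^{(2)}$ would be elliptic at $\zeta$, a contradiction.

(2) The same argument gives $b^{(1)}(q)=b^{(2)}(q)$ whenever $\lambda_1\lambda_2\ne0$. Choose $y_1,y_2$ to increase with $t$. By \eqref{gron}, $u^{(i)}=0$ in $I^-(q)$, so that $u^{(i)}_-(q)=0$. Then \eqref{b} becomes
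\[
\lambda_1\lambda_2\,b^{(i)}(q)=F_1^{(i)}(q,\lambda_1+\lambda_2)-F_1^{(i)}(q,\lambda_1)-F_1^{(i)}(q,\lambda_2).
\]
Thus $F_1^{(1)}(q,\cdot)-F_1^{(2)}(q,\cdot)$ is additive and continuous, and therefore linear.
\end{proof}

\end{document}
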